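\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bZ}{\mathbb{Z}}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A short proof of the tilting theorem for $t$-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

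\begin{abstract}
Fiorot, Mattiello and Tonolo proved that the hearts of an $n$-tilting or $n$-cotilting pair of $t$-structures have equivalent unbounded derived categories. We give a short proof which uses only the basic properties of $t$-structures and of derived categories. We resolve an unbounded complex by taking a cokernel $n$ times. A single cohomological formula then yields both the equivalence and its compatibility with the inclusion of the heart. Like the later proof of Fiorot, Mattiello and Saor\'in, ours needs no filterability hypothesis.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The heart of a $t$-structure, in the sense of Be{\u\i}linson, Bernstein and Deligne \cite{BBD}, is an abelian category. When the $t$-structure lives on the derived category of an abelian category $\cA$, one would like to know whether its heart is derived equivalent to $\cA$. Happel, Reiten and Smal\o\ \cite{HRS} gave a positive answer for the $t$-structures attached to tilting and cotilting torsion pairs; see \cite{BVdB}, \cite{No} and \cite{Ch} for the general form of their result.

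Fiorot, Mattiello and Tonolo \cite{FMT} considered $t$-structures $\cT$ on $D(\cA)$ with
\[\cD^{\leq -n}\subseteq\cT^{\leq 0}\subseteq\cD^{\leq 0},\]
where $\cD$ is the natural $t$-structure and $n$ is arbitrary. Write $\cH$ for the heart of $\cT$ and put $\cE=\cA\cap\cH$. Their tilting theorem \cite[Theorem~5.7]{FMT} says that, if $(\cD,\cT)$ is filterable and $\cE$ cogenerates $\cA$, then the inclusion $\cH\subseteq D(\cA)$ extends to a triangle equivalence $D(\cH)\to D(\cA)$. There is also a cotilting version. They join $\cD$ to $\cT$ by a chain of $n$ tilts, show that each torsion pair in the chain is tilting, and apply the theorem of Happel, Reiten and Smal\o\ $n$ times.

The simplest earlier proof that we know is due to Fiorot, Mattiello and Saor\'in \cite[Theorem~1.7]{FMS}, who also removed the filterability hypothesis. As Chen \cite{Ch} had done for $n=1$, they present both derived categories as quotients of the homotopy category $K(\cE)$. They show by iterated octahedra that $\cE$ contains the cokernels in $\cA$, and the kernels in $\cH$, of long enough exact sequences over $\cE$. From this they deduce that $\cA$ and $\cH$ define the same acyclic complexes over $\cE$. They prove that $\cE$ generates $\cH$, and they quote two resolution results, one for half-bounded and one for unbounded complexes \cite[Lemma~13.2.1, Proposition~13.2.6]{KS}. The usual proof of the latter modifies a complex infinitely many times and passes to a degreewise limit (see \cite[Lemma~I.4.6]{Ha}, \cite[Lemma~4.2]{HvR}). Finally the equivalence has to be compared with the inclusion of $\cH$, a step which is delicate already for $n=1$ (see the end of \cite{Ch}).

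We keep from \cite{Ch} and \cite{FMS} the passage through $K(\cE)$, and we reduce the rest of the proof to two elementary observations.
\begin{enumerate}
\item The $\cT$-cohomology of a complex over $\cE$ is naturally isomorphic to its ordinary cohomology computed in $\cH$. This identifies the two classes of acyclic complexes, and it is also the required natural isomorphism with the inclusion of $\cH$.
\item If a complex $X$ over $\cA$ is embedded in a contractible complex $C$ over $\cE$, then $X$ is quasi-isomorphic to $(C/X)[-1]$, whose terms are one step closer to $\cE$. After $n$ steps we have a resolution, whether $X$ is bounded or not.
\end{enumerate}
Thus the octahedra, the study of long exact sequences over $\cE$, both quoted resolution results and the separate compatibility argument all disappear. The case $n=1$ is proved along with the others.

Both observations adapt familiar ideas. The first is the argument which compares cellular and singular homology; for an abstract form see Bondarko's description of pure functors \cite[Theorem~2.1.2]{Bo}. The contractible complexes in the second are a standard tool for building resolutions, used for instance in \cite[Appendix~A]{Pos}. Our contribution is the shorter proof, not the statement.

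Section~1 fixes the notation and lists the standard facts that we use. Section~2 contains the whole proof of the tilting theorem (Theorem~\ref{thm:main}). In Section~3, which is independent of Section~2, we add for completeness the classification theorem and the $t$-tree of \cite{FMT}; there we only condense the original arguments. Results of \cite{FMT} and \cite{FMS} are numbered as in the arXiv versions.

\section{Preliminaries}

\textbf{I. Notations.}
Subcategories are full and additive, and membership in a subcategory is understood up to isomorphism. A subcategory $\cE$ of an abelian category $\cB$ \emph{cogenerates} (resp.\ \emph{generates}) $\cB$ if every object of $\cB$ is a subobject (resp.\ a quotient) of an object of $\cE$. A complex \emph{over} $\cE$ is a possibly unbounded cochain complex with terms in $\cE$, and $K(\cE)$ is the homotopy category of these complexes.

The stupid truncations $\sigma^{\geq k}X$ and $\sigma^{\leq k}X$ of a complex $X$ over $\cB$ keep the terms in the indicated degrees and are zero elsewhere. They fit into distinguished triangles
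\[\sigma^{\geq k+1}X\to X\to\sigma^{\leq k}X\xrightarrow{+1}\]
in the derived category $D(\cB)$. Objects of $\cB$ are regarded as complexes in degree $0$.

\bigskip
\textbf{II. $t$-structures.}
For a $t$-structure $\cT=(\cT^{\leq0},\cT^{\geq0})$ on a triangulated category $\cC$ we put $\cT^{\leq k}=\cT^{\leq0}[-k]$ and $\cT^{\geq k}=\cT^{\geq0}[-k]$. We write $\cH_\cT$ for the heart and $H^i_\cT\colon\cC\to\cH_\cT$ for the cohomology functors. We use the following facts from \cite[\S1.3]{BBD}.
\begin{enumerate}
\item[(a)] The classes $\cT^{\leq0}$ and $\cT^{\geq1}$ are closed under extensions, and each is the orthogonal of the other.
\item[(b)] The heart is abelian, and its short exact sequences are given by the distinguished triangles with vertices in it. The functor $H^0_\cT$ is cohomological and is the identity on the heart.
\item[(c)] Suppose that $\cT$ is \emph{non-degenerate}, i.e., $\bigcap_k\cT^{\leq k}=\bigcap_k\cT^{\geq k}=0$. Then $X=0$ if $H^i_\cT(X)=0$ for all $i$, and $X\in\cH_\cT$ if $H^i_\cT(X)=0$ for all $i\neq0$.
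\end{enumerate}
The natural $t$-structure on $D(\cB)$ is non-degenerate and has heart $\cB$. Its cohomology functors are denoted by $H^i$.

\begin{definition}
Let $n\geq0$. A pair $(\cD,\cT)$ of $t$-structures on $\cC$ satisfies \emph{condition $(G_n)$} if
\[\cD^{\leq -n}\subseteq\cT^{\leq0}\subseteq\cD^{\leq0}.\]
By (a), this is the same as $\cD^{\geq0}\subseteq\cT^{\geq0}\subseteq\cD^{\geq-n}$.
\end{definition}

\bigskip
\textbf{III. Localization.}
The next lemma is a standard consequence of the calculus of fractions (cf.\ \cite[Proposition~10.2.7]{KS}).

\begin{lemma}\label{lem:loc}
Let $\cE$ be a subcategory of an abelian category $\cB$, and let $\cN$ be the kernel of the functor $K(\cE)\to D(\cB)$. Assume that every complex over $\cB$ admits a quasi-isomorphism to a complex over $\cE$, or that every complex over $\cB$ admits one from a complex over $\cE$. Then $K(\cE)/\cN\to D(\cB)$ is a triangle equivalence.
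\end{lemma}
\begin{proof}
By duality it suffices to treat the first case. The functor is essentially surjective by hypothesis. For $E,E'\in K(\cE)$, a morphism $E\to E'$ in $D(\cB)$ is a fraction $E\to X\leftarrow E'$ whose second arrow is a quasi-isomorphism. A chain map $E\to E'$ vanishes in $D(\cB)$ exactly when its composite with some quasi-isomorphism $E'\to X$ is null-homotopic. In both statements the hypothesis allows us to take $X$ in $K(\cE)$. So the functor is full and faithful.
\end{proof}

\section{Tilting $t$-structures}

In this section $\cA$ is any abelian category, $\cD$ is the natural $t$-structure on $D(\cA)$, and $\cT$ is a $t$-structure such that $(\cD,\cT)$ satisfies $(G_n)$. Put $\cH=\cH_\cT$ and $\cE=\cA\cap\cH$. Condition $(G_n)$ shows that $\cT$ is non-degenerate and that
\begin{equation}\label{eq:basic}
\cE=\cT^{\leq0}\cap\cD^{\geq0},\qquad \cA\subseteq\cT^{\leq n},\qquad \cH\subseteq\cD^{\geq-n}.
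\end{equation}
Since $\cE$ is a subcategory of both $\cA$ and $\cH$, there are two triangle functors
\[D(\cA)\xleftarrow{\ P\ }K(\cE)\xrightarrow{\ Q\ }D(\cH),\]
each sending a complex to itself. We omit $P$ when no confusion can arise.

\begin{lemma}\label{lem:coh}
Let $E$ be a complex over $\cE$.
\begin{enumerate}
\item For every $k\in\bZ$ we have $\sigma^{\leq k}E\in\cT^{\leq k}$ and $\sigma^{\geq k}E\in\cD^{\geq k}\subseteq\cT^{\geq k}$.
\item There is an isomorphism $H^0_\cT(PE)\cong H^0(QE)$ in $\cH$, natural in $E$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The second claim is clear. The complex $\sigma^{\leq k}E$ is a finite iterated extension of $\sigma^{\leq k-n}E\in\cD^{\leq k-n}$ and of the objects $E^j[-j]$ with $k-n<j\leq k$. All of these lie in $\cT^{\leq k}$.

(2) By (1), $\sigma^{\geq2}E\in\cT^{\geq2}$ and $\sigma^{\leq-2}E\in\cT^{\leq-2}$. Hence $H^0_\cT$ turns the natural maps $E\to\sigma^{\leq1}E\leftarrow\sigma^{\geq-1}\sigma^{\leq1}E$ into isomorphisms, and we may assume that $E$ is concentrated in degrees $-1,0,1$. Put $M=\sigma^{\leq0}E$. There are distinguished triangles
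\[E^{-1}\xrightarrow{d^{-1}}E^0\xrightarrow{\ j\ }M\xrightarrow{+1}\qquad\text{and}\qquad
E\xrightarrow{\ p\ }M\xrightarrow{\ g\ }E^1\xrightarrow{+1},\]
where $j$ is the inclusion, $p$ is the projection, and $g$ is the chain map with $gj=d^0$. They give exact sequences in $\cH$
\[E^{-1}\xrightarrow{d^{-1}}E^0\to H^0_\cT(M)\to0\qquad\text{and}\qquad
0\to H^0_\cT(E)\to H^0_\cT(M)\to E^1.\]
Thus $H^0_\cT(E)$ is the kernel in $\cH$ of the map $\Coker_\cH(d^{-1})\to E^1$ induced by $d^0$, and this kernel is $H^0(QE)$. The isomorphism is natural because the chain maps $j$, $p$ and $g$ are natural in $E$.
\end{proof}

Point (2) of the next lemma is \cite[Lemma~1.6]{FMS}, where it is also obtained from a stupid truncation.

\begin{lemma}\label{lem:res}
Assume that $\cE$ cogenerates $\cA$. Then:
\begin{enumerate}
\item every complex $X$ over $\cA$ admits a quasi-isomorphism $X\to E$ in $K(\cA)$ with $E\in K(\cE)$;
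\item $\cE$ generates $\cH$;
\item every complex $Y$ over $\cH$ admits a quasi-isomorphism $E\to Y$ in $K(\cH)$ with $E\in K(\cE)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose monomorphisms $u^i\colon X^i\to I^i$ with $I^i\in\cE$. Let $C$ be the contractible complex with terms $C^i=I^i\oplus I^{i+1}$ and differential $(a,b)\mapsto(b,0)$. The maps $(u^i,u^{i+1}d^i)\colon X^i\to C^i$ form a monomorphism of complexes $\iota\colon X\to C$; let $X'$ be its cokernel. The canonical map $\Cone(\iota)\to X'$ is a quasi-isomorphism, and $\Cone(\iota)\cong X[1]$ in $K(\cA)$ because $C$ is contractible. So we have a quasi-isomorphism
\[X\to X'[-1].\]
Suppose that all terms of $X$ lie in $\cT^{\leq m}$, with $m\geq1$. The triangles
\[C^i\to X'^{\,i}\to X^i[1]\xrightarrow{+1}\]
show that all terms of $X'$, and so all terms of $X'[-1]$, lie in $\cT^{\leq m-1}$. By \eqref{eq:basic} we may start with $m=n$. After $n$ steps the terms lie in $\cA\cap\cT^{\leq0}=\cE$.

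(2) Let $B\in\cH$. By (1), $B$ is isomorphic in $D(\cA)$ to a complex $E$ over $\cE$. Hence there is a distinguished triangle
\[(\sigma^{\leq-1}E)[-1]\to\sigma^{\geq0}E\to B\to\sigma^{\leq-1}E.\]
By Lemma~\ref{lem:coh}(1) its first term lies in $\cT^{\leq0}$. So does $B$, and therefore $\sigma^{\geq0}E\in\cT^{\leq0}\cap\cD^{\geq0}=\cE$. The map $\sigma^{\geq0}E\to B$ is an epimorphism in $\cH$ because $H^0_\cT(\sigma^{\leq-1}E)=0$.

(3) By (2) we can carry out the construction of (1) in the opposite category of $\cH$. It gives an exact sequence $0\to Y'\to C\to Y\to0$ of complexes over $\cH$, with $C$ a contractible complex over $\cE$, and a quasi-isomorphism $Y'[1]\to Y$ in $K(\cH)$. Suppose that all terms of $Y$ lie in $\cD^{\geq-m}$, with $m\geq1$. The triangles
\[Y^i[-1]\to Y'^{\,i}\to C^i\xrightarrow{+1}\]
in $D(\cA)$ show that all terms of $Y'$ lie in $\cD^{\geq-m+1}$. By \eqref{eq:basic}, after $n$ steps the terms lie in $\cH\cap\cD^{\geq0}=\cE$.
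\end{proof}

\begin{theorem}\label{thm:main}
Let $\cA$ be an abelian category and $\cD$ the natural $t$-structure on $D(\cA)$. Let $\cT$ be a $t$-structure with heart $\cH$ such that $\cD^{\leq-n}\subseteq\cT^{\leq0}\subseteq\cD^{\leq0}$. Assume that
\begin{enumerate}
\item[\rm(i)] $\cA\cap\cH$ cogenerates $\cA$, or
\item[\rm(ii)] $\cA\cap\cH[-n]$ generates $\cA$.
\end{enumerate}
Then the inclusion $\cH\subseteq D(\cA)$ extends to a triangle equivalence
\[F\colon D(\cH)\xrightarrow{\ \simeq\ }D(\cA),\]
and $H^0_\cT\circ F\cong H^0$.
\end{theorem}
\begin{proof}
Assume (i). Apply Lemma~\ref{lem:coh}(2) to all shifts of a complex $E$ over $\cE$. Since $\cT$ is non-degenerate, we see that $PE=0$ if and only if $QE=0$. So $P$ and $Q$ have the same kernel $\cN$. By Lemmas~\ref{lem:res} and~\ref{lem:loc} they induce triangle equivalences
\[D(\cA)\xleftarrow{\ \bar P\ }K(\cE)/\cN\xrightarrow{\ \bar Q\ }D(\cH).\]
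Put $F=\bar P\circ\bar Q^{-1}$. The isomorphism of Lemma~\ref{lem:coh}(2) is still natural on $K(\cE)/\cN$, since every morphism there is a composite of chain maps and inverses of chain maps. Hence $H^0_\cT\circ F\cong H^0$, and by shifting $H^i_\cT\circ F\cong H^i$ for all $i$. For $B\in\cH$ it follows that $FB\in\cH$ and that
\[FB\cong H^0_\cT(FB)\cong H^0(B)=B,\]
naturally in $B$. Replacing $F$ by an isomorphic functor, we may take its restriction to $\cH$ to be the inclusion itself.

Assume (ii). The $t$-structure $\cS=(\cT^{\leq n},\cT^{\geq n})$ has heart $\cH[-n]$, and $\cD^{\geq n}\subseteq\cS^{\geq0}\subseteq\cD^{\geq0}$. Passing to $D(\cA)^{\mathrm{op}}=D(\cA^{\mathrm{op}})$ exchanges aisles with co-aisles, and generating with cogenerating subcategories. So the opposite of the pair $(\cD,\cS)$ satisfies $(G_n)$ and (i). We obtain a triangle equivalence $F'\colon D(\cH[-n])\to D(\cA)$ which extends the inclusion and satisfies $H^0_\cS\circ F'\cong H^0$. Let $\Phi\colon D(\cH)\to D(\cH[-n])$ be induced by the equivalence of abelian categories $B\mapsto B[-n]$. Then $F=[n]\circ F'\circ\Phi$ has the required properties.
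\end{proof}

\begin{remark}
A pair $(\cD,\cT)$ which is $n$-tilting (resp.\ $n$-cotilting) in the sense of \cite[Definition~5.2]{FMT} satisfies $(G_n)$ and (i) (resp.\ (ii)) by definition. So Theorem~\ref{thm:main} contains all cases of \cite[Theorem~5.7]{FMT}, as well as \cite[Theorem~1.7]{FMS}.
\end{remark}

\begin{corollary}
The functor $F$ restricts to equivalences $D^*(\cH)\to D^*(\cA)$ for $*\in\{+,-,b\}$.
\end{corollary}
\begin{proof}
Since $H^i_\cT\circ F\cong H^i$, the equivalence $F$ carries the natural $t$-structure of $D(\cH)$ to $\cT$. By $(G_n)$, an object is bounded above (or below) for $\cT$ exactly when it is so for $\cD$.
\end{proof}

\section{Filterable case}

Let now $\cD$ and $\cT$ be $t$-structures on an arbitrary triangulated category $\cC$. We say that $\cT$ is the \emph{tilt} of $\cD$ at a torsion pair $(\cX,\cY)$ in $\cH_\cD$ if
\[\cT^{\leq0}=\{C\in\cD^{\leq0}\mid H^0_\cD(C)\in\cX\}.\]

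\begin{definition}[\cite{FMT}]
The pair $(\cD,\cT)$ is \emph{right filterable} if all the classes $\cD^{\geq i}\cap\cT^{\geq0}$, $i\in\bZ$, are co-aisles of $t$-structures. It is \emph{left filterable} if all the classes $\cD^{\leq i}\cap\cT^{\leq0}$ are aisles. It is \emph{filterable} if one of the two conditions holds.
\end{definition}

The following lemma is due to Polishchuk \cite{Pol}.

\begin{lemma}\label{lem:pol}
The pair $(\cD,\cT)$ satisfies $(G_1)$ if and only if $\cT$ is a tilt of $\cD$. The torsion pair is then $(\cH_\cD\cap\cH_\cT,\ \cH_\cD\cap\cH_\cT[-1])$.
\end{lemma}
\begin{proof}
A tilt clearly satisfies $(G_1)$. Conversely, under $(G_1)$ the two classes in the statement are $\cX=\cT^{\leq0}\cap\cD^{\geq0}$ and $\cY=\cD^{\leq0}\cap\cT^{\geq1}$, so $\Hom(\cX,\cY)=0$. For $A\in\cH_\cD$ take a triangle $X\to A\to Y\xrightarrow{+1}$ with $X\in\cT^{\leq0}\subseteq\cD^{\leq0}$ and $Y\in\cT^{\geq1}\subseteq\cD^{\geq0}$. Its rotations show that $X\in\cD^{\geq0}$ and $Y\in\cD^{\leq0}$. Thus $(\cX,\cY)$ is a torsion pair. For $C\in\cD^{\leq0}$ there is a triangle $C'\to C\to H^0_\cD(C)\to C'[1]$ with $C'\in\cD^{\leq-1}\subseteq\cT^{\leq0}$. Hence $C\in\cT^{\leq0}$ if and only if $H^0_\cD(C)\in\cX$.
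\end{proof}

The next theorem gathers \cite[Theorems~2.13 and~4.3, Corollaries~2.14 and~4.4]{FMT}. We use the same intermediate $t$-structures, without separating the trivial tilts from the others.

\begin{theorem}\label{thm:class}
A filterable pair $(\cD,\cT)$ satisfies $(G_n)$ if and only if there are $t$-structures $\cD=\cD_0,\cD_1,\dots,\cD_n=\cT$, each a tilt of the preceding one.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:pol}, the condition on the chain means that every pair $(\cD_i,\cD_{i+1})$ satisfies $(G_1)$. Concatenating these inclusions gives $(G_n)$. Conversely, assume $(G_n)$. In the right filterable case define $\cD_i$ by $\cD_i^{\geq0}=\cD^{\geq-i}\cap\cT^{\geq0}$, so that
\[\cD_i^{\geq0}\subseteq\cD_{i+1}^{\geq0}\subseteq\cD^{\geq-i-1}\cap\cT^{\geq-1}=\cD_i^{\geq-1}.\]
In the left filterable case define it by $\cD_i^{\leq0}=\cD^{\leq0}\cap\cT^{\leq n-i}$, so that
\[\cD_i^{\leq-1}=\cD^{\leq-1}\cap\cT^{\leq n-i-1}\subseteq\cD_{i+1}^{\leq0}\subseteq\cD_i^{\leq0}.\]
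In both cases $(G_n)$ gives $\cD_0=\cD$ and $\cD_n=\cT$.
\end{proof}

Fix such a chain. Let $\cH_i$ be the heart of $\cD_i$, and let $(\cX_i,\cY_i)$ be the torsion pair in $\cH_i$ which produces $\cD_{i+1}$. For a word $w$ in the letters $0$ and $1$, let $|w|$ be the sum of its letters. The right and left $t$-trees of \cite[Theorems~3.1 and~4.6]{FMT} are obtained as follows.

\begin{corollary}
To each $X\in\cH_\cD$ one can attach functorially objects $X_w\in\cH_\ell[-|w|]$, indexed by the words $w$ of length $\ell\leq n$, such that $X_\emptyset=X$ and, for $\ell<n$,
\[0\to X_{w0}\to X_w\to X_{w1}\to0\]
is the torsion sequence of $X_w$ for the pair $(\cX_\ell[-|w|],\cY_\ell[-|w|])$. In particular $X_w\in\cH_\cT[-|w|]$ when $w$ has length $n$.
\end{corollary}
\begin{proof}
Torsion sequences are functorial. By Lemma~\ref{lem:pol} we have $\cX_\ell\subseteq\cH_{\ell+1}$ and $\cY_\ell\subseteq\cH_{\ell+1}[-1]$, so the objects can be defined by induction on $\ell$.
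\end{proof}

\end{document}
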